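\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\fb}{\mathrm{fb}}

\title{Shared Randomness and Feedback in\\ Distributed Quantum State Certification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed quantum state certification, each of $m$ nodes holds one copy of an unknown $d$-dimensional state and sends $q$ qubits and $c$ bits to a centre. The centre must decide whether the state equals a given reference or is $\eps$-far from it in trace norm. The optimal number of nodes is known when randomness is shared without limit, and up to a factor $\sqrt{\log d}$ when it is not shared at all. We determine it up to universal constants for every amount of shared randomness. With $s$ shared bits and $K=\min\{2^{2q+c},2^qd\}$, it is
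\[
\frac{d^2}{\eps^2\sqrt K}\vee\frac{d^3}{\eps^2K2^{s/2}}.
\]
We also show that the first term remains a lower bound when the centre has unlimited quantum memory, measures the messages jointly as they arrive, and sends unlimited classical feedback to each new node. Such feedback is therefore worth no more than $\log_2(d^2/K)$ shared random bits.
\end{abstract}

\section{Introduction}

Quantum state certification is the goodness-of-fit problem for quantum data. Given copies of an unknown state $\rho$ on $\C^d$ and a description of a state $\sigma$, one tests $\rho=\sigma$ against $\|\rho-\sigma\|_1\ge\eps$. The number of copies needed is of order $d/\eps^2$ if they can be measured jointly \citep{OW15,BOW19}. It rises to $d^{3/2}/\eps^2$ if they are measured one at a time, even adaptively \citep{BCL20,CHLL22}, and to $d^2/\eps^2$ if these measurements are fixed in advance \citep{LA24a}.

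When the copies sit in different places, these three rates correspond to different communication resources. \citet{DSW26} introduced a model in which each node holds one copy and sends $q$ qubits and $c$ bits to a centre. For $q+c\le\log_2d$, the best known bounds are those of \citet{CDSW26}, which build on that paper and on \citet{Chen26}. With unlimited shared randomness, the optimal number of nodes is of order $d^2/(2^{q+c/2}\eps^2)$. Without shared randomness, it lies between $d^3/(2^{2q+c}\eps^2)$ and $\sqrt{\log d}$ times this quantity.

This leaves open how much coordination between the nodes is useful. \citet{Chen26} asks for the exact private-coin rate, and raises the case of a limited number of shared bits. In the other direction, the known lower bounds assume that all messages are sent simultaneously. A centre that stores quantum messages could instead measure them jointly, learn something about $\rho-\sigma$, and tell the next node what to send.

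\paragraph{Testing from classical messages.}
For discrete distributions these questions are well understood. \citet{ACT20} separated private from public coins, \citet{ACHST20} found the trade-off with the number of shared bits, and \citet{ACLST22} proved that sequential interaction does not improve on public coins under communication constraints. \citet{CN26} study limited shared randomness for Gaussian means. For quantum states and non-adaptive measurements with few outcomes, \citet{LA24b} obtained the private-coin and public-coin rates. Two difficulties arise with quantum messages. The compression of the state must preserve coherences while using very few random bits. Moreover, the centre has no transcript, and hence no posterior distribution on which to base an interactive lower bound.

We make three contributions.
\begin{enumerate}
\item \textit{Exact trade-off with shared randomness.} We find the optimal number of nodes for all $q$, $c$ and $s$. The case $s=0$ removes the factor $\sqrt{\log d}$.
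\item \textit{A simple optimal protocol.} After one fixed preprocessing step, each node forwards $q$ qubits untouched and measures the others. The shared bits only select the measurement.
\item \textit{A lower bound under feedback.} Classical feedback from a centre with unlimited quantum memory does not improve the public-coin rate. We know of no earlier tight bound of this kind for restricted quantum messages.
\end{enumerate}

\section{Model and assumptions}
\label{sec:model}

\paragraph{Messages.}
A \emph{$(q,c)$-channel} is a completely positive trace-preserving map $\Phi=\bigoplus_{b=1}^{2^c}\Phi_b$ from $d\times d$ matrices to block-diagonal matrices with $2^c$ blocks of size $2^q$. Each of $m$ nodes applies such a channel to its copy of $\rho$ and sends the output to the centre. A mixture of $(q,c)$-channels is again one, so private randomness is included. The nodes share no entanglement with each other or with the centre.

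\paragraph{Protocols.}
In an \emph{$s$-bit protocol}, a uniform seed $u\in\{0,1\}^s$ is known to everyone and node $i$ applies a channel $\Phi_{i,u}$. The centre then measures all messages jointly.

In a \emph{feedback protocol}, the centre has a quantum memory of arbitrary finite dimension. In round $t$, it applies an instrument with finitely many outcomes to this memory and sends the outcome $f$ to node $t$. The node applies a channel $\Phi_{t,f}$, and its message is added to the memory. After $m$ rounds the centre makes a final measurement. Every $s$-bit protocol is a feedback protocol, since the centre can draw the seed and announce it.

\paragraph{Certification.}
A protocol \emph{certifies} $\sigma$ if it accepts with probability at least $2/3$ when $\rho=\sigma$, and with probability at most $1/3$ whenever $\|\rho-\sigma\|_1\ge\eps$. Let $m_s$ be the least $m$ such that every $\sigma$ is certified by some $s$-bit protocol with $m$ nodes. Define $m_\fb$ in the same way for feedback protocols, so that $m_\fb\le m_s$.

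\paragraph{Standing assumptions.}
The integers $d\ge2$ and $q,c,s\ge0$ satisfy $q+c\ge1$ and $2^q\le d$, and $0<\eps\le1/512$. We put
\[
K=\min\{2^{2q+c},\,2^qd\}.
\]
All implicit constants are universal.

\section{The optimal number of nodes}

\begin{thm}
\label{thm:main}
Under the standing assumptions,
\[
m_s\asymp\frac{d^2}{\eps^2\sqrt K}\vee\frac{d^3}{\eps^2K2^{s/2}},
\qquad
m_\fb\asymp\frac{d^2}{\eps^2\sqrt K}.
\]
\end{thm}

The theorem combines Propositions~\ref{prop:seed}, \ref{prop:upper} and \ref{prop:feedback} below with the inequality $m_\fb\le m_s$.

The two terms in $m_s$ meet at $s=\log_2(d^2/K)$. Up to an additive constant, this many shared bits are necessary and sufficient to reach the rate of the best feedback protocol. Below this value, and for $q+c\le\log_2d$, the rate depends on the resources only through $4q+2c+s$. In that range, one qubit per node, two bits per node and four shared bits have the same effect.

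The three rates of the introduction are special cases. Taking $2^q=d$ gives $d/\eps^2$. Taking $q=0$ and $2^c\ge d$ gives $m_0\asymp d^2/\eps^2$ and $m_\fb\asymp d^{3/2}/\eps^2$. More generally, with classical messages of any length, $q$ qubits per node reduce the adaptive single-copy rate by a factor of order $2^{q/2}$.

\section{Testing with few shared bits}

Both lower bounds use $\sigma=I/d$ and random sign perturbations of it. They depend on two properties of a $(q,c)$-channel (Lemma~\ref{lem:info}). In a suitable normalisation, it transmits at most one unit of information about any direction of perturbation, and at most $K$ units about all directions together.

\begin{prop}
\label{prop:seed}
Under the standing assumptions, $m_s\gtrsim d^3/(\eps^2K2^{s/2})$.
\end{prop}

The proof is in Appendix~\ref{app:seed}. For each seed we discard the directions that the nodes transmit best, about $d^2/2^{s+1}$ of them. Half of the space remains, and the perturbation is placed there. Priors chosen after the channels appear in \citet{ACT20} and \citet{LLL22}, and for limited shared randomness in \citet{ACHST20}. Quantum versions for $s=0$ are due to \citet{LA24a,LA24b} and \citet{CDSW26}. Our argument combines these.

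\section{The construction}
\label{sec:construction}

We may assume $c\ge1$. Otherwise one qubit is used as a bit, which only halves $K$. Let $\bar d$ be the power of two with $2d\le\bar d<4d$, and put
\[
Q=2^q,\qquad n=\bar d/Q,\qquad B=\min\{2^c,n\},\qquad \bar K=Q^2B.
\]
Then $2\le B\le n$ and $\bar K\ge K$.

Each node first applies a channel $\cF$, depending only on $\sigma$, with output space $\C^{\bar d}=\C^Q\otimes\C^n$. It satisfies
\begin{equation}
\label{eq:flat}
\cF(\sigma)\preceq\frac4{\bar d}I,
\qquad
\bar d\,\|\cF(\rho-\sigma)\|_2^2\ge\frac12\|\rho-\sigma\|_1^2
\end{equation}
(Lemma~\ref{lem:flat}). This is a quantum form of the splitting of heavy symbols in \citet{DK16}.

The node then sends the factor $\C^Q$ as it is, measures the factor $\C^n$, and sends the outcome. The measurement comes from a fixed list $(M_{j,b})_{b\le B}$, $j\le N$, where $N=C_1n^2/B$ is a power of two. This defines the channels
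\[
\Phi_j(\rho)=\bigoplus_{b=1}^B\tr_{\C^n}\bigl[(I\otimes M_{j,b})\cF(\rho)\bigr].
\]
The list is chosen so that \emph{every} tenth of it detects every $n\times n$ matrix (Lemma~\ref{lem:frame}), in the spirit of the domain compression of \citet{ACHST20}. The point of this formulation is that it is an inequality between quadratic forms. It can therefore be applied to each block of a matrix on $\C^Q\otimes\C^n$, and no separate analysis of the transmitted qubits is needed.

Put $g=\max\{1,N2^{-s}\}$ and partition $\{1,\dots,N\}$ into sets of size $g$. The seed selects one of these sets, $J$, uniformly, and each channel $\Phi_j$ with $j\in J$ is used by $\ell$ nodes. On the messages of group $j$, a quantum U-statistic $T_j$ \citep{GB10} is unbiased for
\[
\delta_j^2=QB\,\|\Phi_j(\rho-\sigma)\|_2^2.
\]
This is the estimator of \citet{BOW19}, adapted to block-diagonal states as in \citet{CDSW26}. The centre measures $\sum_{j\in J}T_j$ and rejects when the outcome is large.

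\begin{prop}
\label{prop:upper}
Under the standing assumptions, for suitable $\ell$ and threshold, this $s$-bit protocol certifies $\sigma$ and its number of nodes satisfies
\[
g\ell\lesssim\frac{d^2}{\eps^2\sqrt K}\vee\frac{d^3}{\eps^2K2^{s/2}}.
\]
\end{prop}

The proof is in Appendix~\ref{app:upper}.

\section{Beyond simultaneous messages: classical feedback}

\begin{prop}
\label{prop:feedback}
Under the standing assumptions, $m_\fb\gtrsim d^2/(\eps^2\sqrt K)$.
\end{prop}

The proof, in Appendix~\ref{app:feedback}, follows the plan of \citet{ACLST22}. The centre learns the signs of the perturbation slowly, and a new message helps the test only in proportion to what has already been learnt. Let $\alpha\asymp\eps/d$ be the size of the perturbation in each direction. After $t$ rounds, the information about the individual signs sums to $O(1+\alpha^2Kt)$. The next round increases the relative entropy between the two hypotheses by at most $O(\alpha^2)$ times this sum. Summing over rounds forces $m\alpha^2\sqrt K\gtrsim1$.

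For classical outcomes, a bound of the first kind was used in tomography by \citet{ADLY25}. The second step needs a new argument when the memory is quantum. We replace the posterior means of the signs by operators on the memory, and measure them in the Bogoliubov--Kubo--Mori norm, which is comparable to relative entropy. This norm does not factorise over tensor products. Lemma~\ref{lem:tensor} gives a substitute, in which the new message is measured in a larger norm that every channel still contracts.

\section{Discussion}

Theorem~\ref{thm:main} gives the value of classical coordination in this model, from none at all to unlimited sequential feedback. The message format enters only through $K$.

Several questions remain. Our list of measurements is obtained by a random construction, and we make no claim about efficient implementation. The feedback bound requires that each node acts once and receives only classical information. It does not cover shared entanglement or quantum feedback, because its proof uses that a new message is in a product state with the memory, given $\rho$ and the feedback. Nodes holding several copies are also outside our analysis.

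\appendix

\section*{Notation}

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the trace, Hilbert--Schmidt and operator norms. Orthonormality of matrices refers to the Hilbert--Schmidt inner product, and $\preceq$ is the positive semidefinite order. Negative powers of a positive semidefinite matrix are taken on its support. The relative entropy is $D(\omega\|\omega')=\tr\omega(\log\omega-\log\omega')$, with natural logarithms.

\section{Lower bound for a short seed}
\label{app:seed}

This appendix bounds the information in one message, constructs the alternatives, and proves Proposition~\ref{prop:seed}. Here $\sigma=I/d$.

\subsection{The information in one message}

For a $(q,c)$-channel $\Phi$, put $\tau=\Phi(\sigma)$. Every $\Phi(X)$ is supported on the support of $\tau$. For any complex $d\times d$ matrix $X$, define
\[
R_\Phi(X)=\frac1d\tr\bigl[\Phi(X)^\dagger\tau^{-1}\Phi(X)\bigr].
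\]

\begin{lem}
\label{lem:info}
One has $R_\Phi(X)\le\|X\|_2^2$ for every $X$, and $\sum_jR_\Phi(V_j)\le K$ for every orthonormal family $(V_j)$.
\end{lem}

\begin{proof}
The block matrix $\left(\begin{smallmatrix}\sigma&X\\X^\dagger&dX^\dagger X\end{smallmatrix}\right)$ is positive semidefinite, and remains so when $\Phi$ is applied to each block. Taking the Schur complement gives $\Phi(X)^\dagger\tau^{-1}\Phi(X)\preceq d\,\Phi(X^\dagger X)$. The first claim follows by taking traces.

For the second, it suffices to bound the trace of the non-negative Hermitian form $R_\Phi$. Its eigenvalues are at most one. Its rank is at most $2^{2q+c}$, the dimension of the space of block-diagonal matrices. Hence its trace is at most $2^{2q+c}$.

To obtain the bound $2^qd$, write $\Phi_b(X)=\sum_eA_eXA_e^\dagger$ with pairwise orthogonal Kraus operators, which come from diagonalising the Choi matrix. With $\tau_b=\Phi_b(\sigma)$, we have $\sum_eA_eA_e^\dagger=d\tau_b$. Summing over the matrix units $X=|x\rangle\langle y|$,
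\begin{align*}
\sum_X\tr\bigl[\Phi_b(X)^\dagger\tau_b^{-1}\Phi_b(X)\bigr]
&=\sum_{e,e'}\tr(A_e^\dagger\tau_b^{-1}A_{e'})\tr(A_{e'}^\dagger A_e)\\
&=\sum_e\|A_e\|_2^2\tr(\tau_b^{-1}A_eA_e^\dagger)
\le(d\tr\tau_b)(d\,2^q).
\end{align*}
Sum over $b$ and divide by $d$.
\end{proof}

\subsection{The alternatives}

We use the ensemble of \citet{LA24a,LA24b}. Let $V_1,\dots,V_k$ be orthonormal traceless Hermitian matrices, with $k\ge d^2/4$. For $z\in\{-1,1\}^k$, put
\[
Z=\sum_jz_jV_j,\qquad \alpha=\frac{32\eps}d,\qquad \rho_z=\sigma+\frac{\alpha}{\sqrt d}Z.
\]
Let $\cG=\{z:\|Z\|_\infty\le8\sqrt d\}$, and let $\pi$ be the uniform distribution on $\cG$.

\begin{lem}
\label{lem:prior}
The set $\cG$ contains a fraction at least $1-e^{-3d}$ of $\{-1,1\}^k$. For $z\in\cG$, the matrix $\rho_z$ is a state with $\sigma/2\preceq\rho_z\preceq3\sigma/2$ and $\|\rho_z-\sigma\|_1\ge\eps$.
\end{lem}

\begin{proof}
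For a unit vector $v$, Bessel's inequality gives $\sum_j\langle v,V_jv\rangle^2\le1$. For uniform signs, Hoeffding's inequality then yields $\PP(|\langle v,Zv\rangle|>4\sqrt d)\le2e^{-8d}$. The unit sphere of $\C^d$ has a $1/4$-net of size at most $9^{2d}$, and $\|Z\|_\infty$ is at most twice the maximum of $|\langle v,Zv\rangle|$ over the net. The first claim follows from $2\cdot9^{2d}e^{-8d}\le e^{-3d}$.

For $z\in\cG$, we have $\|\rho_z-\sigma\|_\infty\le8\alpha\le1/(2d)$. Also $\|Z\|_1\ge\|Z\|_2^2/\|Z\|_\infty\ge d^{3/2}/32$, so that $\|\rho_z-\sigma\|_1\ge\alpha d/32=\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:seed}}

For a state $\tau$ and Hermitian $X,Y$ supported on its support, let
\[
\langle X,Y\rangle_\tau=\tr(\tau^{-1/2}X\tau^{-1/2}Y).
\]
This real inner product is multiplicative over tensor products and is non-negative when $X,Y\succeq0$. It satisfies $\langle\tau,Y\rangle_\tau=\tr Y$ and
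\begin{equation}
\label{eq:kms}
\|Y\|_1^2\le\langle Y,Y\rangle_\tau\le\tr(Y\tau^{-1}Y).
\end{equation}
The first inequality is H\"older's, applied to $Y=\tau^{1/4}(\tau^{-1/4}Y\tau^{-1/4})\tau^{1/4}$. The second follows from $(xy)^{-1/2}\le(x^{-1}+y^{-1})/2$ in an eigenbasis of $\tau$.

Fix an $s$-bit protocol with $m$ nodes. On the real space of traceless Hermitian matrices, of dimension $k_0=d^2-1$, define for each seed $u$ the form
\[
H_u(X,Y)=\frac1d\sum_{i=1}^m\bigl\langle\Phi_{i,u}(X),\Phi_{i,u}(Y)\bigr\rangle_{\Phi_{i,u}(\sigma)}.
\]
It is non-negative, and has trace at most $mK$ by \eqref{eq:kms} and Lemma~\ref{lem:info}.

Let $p=\lfloor k_0/2^{s+1}\rfloor$. Consider the subspace orthogonal to the $p$ leading eigenvectors of each of the $2^s$ forms. Its dimension is $k\ge k_0/2\ge d^2/4$, and we take $V_1,\dots,V_k$ to be an orthonormal basis of it. From now on, $H_u$ denotes the $k\times k$ matrix of the form in this basis. Its operator norm is at most $mK/(p+1)$ and its trace is at most $mK$, so
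\begin{equation}
\label{eq:frob}
\|H_u\|_2^2\le\frac{2^{s+1}m^2K^2}{k_0}.
\end{equation}

Fix $u$, and put $\omega^z=\bigotimes_i\Phi_{i,u}(\rho_z)$, $\omega^0=\bigotimes_i\Phi_{i,u}(\sigma)$ and $\bar\omega=\E_\pi\omega^z$. For $z,z'\in\cG$,
\[
\langle\omega^z,\omega^{z'}\rangle_{\omega^0}
=\prod_i\Bigl\{1+\bigl\langle\Phi_{i,u}(\rho_z-\sigma),\Phi_{i,u}(\rho_{z'}-\sigma)\bigr\rangle_{\Phi_{i,u}(\sigma)}\Bigr\}
\le\exp(\alpha^2z^\top H_uz'),
\]
because each factor is non-negative. Averaging over $\pi\otimes\pi$ costs at most a factor $(1-e^{-3d})^{-2}$ compared with averaging over independent uniform signs. Since $\cosh x\le e^{x^2/2}$, replacing first $z$ and then $z'$ by a standard Gaussian vector can only increase the latter average. If $\lambda_a$ are the eigenvalues of $H_u$ and $\alpha^4\|H_u\|_2^2\le1/20$, we obtain
\[
\langle\bar\omega,\bar\omega\rangle_{\omega^0}
\le(1-e^{-6})^{-2}\prod_a(1-\alpha^4\lambda_a^2)^{-1/2}
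\le(1-e^{-6})^{-2}(19/20)^{-1/2}<1.04.
\]
By \eqref{eq:kms}, $\|\bar\omega-\omega^0\|_1^2\le\langle\bar\omega,\bar\omega\rangle_{\omega^0}-1<0.04$.

If this held for every seed, the acceptance probabilities under $\sigma$ and under the prior would differ by at most $1/10$, and the protocol would not certify $\sigma$. Hence \eqref{eq:frob} forces $\alpha^42^{s+1}m^2K^2/k_0>1/20$, which is the claim. \qed

\section{Analysis of the protocol}
\label{app:upper}

This appendix proves Proposition~\ref{prop:upper}, with the notation of Section~\ref{sec:construction}. The reference $\sigma$ is now arbitrary.

\subsection{Flattening the reference}

\begin{lem}
\label{lem:flat}
There is a channel $\cF$ from $\C^d$ to $\C^{\bar d}$ that satisfies \eqref{eq:flat} for every state $\rho$.
\end{lem}

\begin{proof}
Write $\sigma=\sum_x\lambda_x|x\rangle\langle x|$ and put $w_x=\lfloor d\lambda_x\rfloor+1$. Since $\sum_xw_x\le2d\le\bar d$, there are orthonormal vectors $|x,a\rangle\in\C^{\bar d}$ for $1\le a\le w_x$. Let $\cF$ have Kraus operators
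\[
F_a=\sum_{x:\,w_x\ge a}w_x^{-1/2}|x,a\rangle\langle x|,\qquad a\ge1,
\]
which satisfy $\sum_aF_a^\dagger F_a=I$. The non-zero eigenvalues of $\cF(\sigma)$ are among the numbers $\lambda_x/w_x\le1/d\le4/\bar d$.

For $\Delta=\rho-\sigma$,
\[
\|\cF(\Delta)\|_2^2=\sum_{x,y}|\Delta_{xy}|^2\frac{\min(w_x,w_y)}{w_xw_y}
\ge\sum_{x,y}\frac{|\Delta_{xy}|^2}{w_x+w_y}.
\]
Choose a unitary $U$ with $\|\Delta\|_1=\tr(U\Delta)$. By the Cauchy--Schwarz inequality,
\[
\|\Delta\|_1^2\le\|\cF(\Delta)\|_2^2\sum_{x,y}|U_{yx}|^2(w_x+w_y)\le2\bar d\,\|\cF(\Delta)\|_2^2.\qedhere
\]
\end{proof}

\subsection{A robust list of measurements}

We use three standard facts.
\begin{enumerate}
\item[(F1)] A log-concave density on $\mathbb R$ with variance $v$ is bounded by $v^{-1/2}$ \citep[Lemma~5.5]{LV07}.
\item[(F2)] For a class of sets of VC dimension $v$ and $t$ independent samples, the expected supremum of the absolute differences between empirical frequencies and probabilities is $O(\sqrt{v/t})$ \citep[Theorem~8.3.23]{V18}. Intersections of two half-spaces of $\mathbb R^p$ have VC dimension $O(p)$.
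\item[(F3)] A standard complex Gaussian matrix $G$ with at most $n$ rows and columns satisfies $\E\|G\|_\infty^2\le C_0n$ for a universal $C_0$ \citep[Theorem~4.4.5]{V18}.
\end{enumerate}
The next lemma is an application of the small-ball method of \citet{KM15}.

\begin{lem}
\label{lem:frame}
There are universal constants $c_1>0$ and $C_1$, with $C_1$ a power of two and $c_1C_1\le1$, such that the following holds. For powers of two $2\le B\le n$ and $N=C_1n^2/B$, there are $N$ measurements $(M_{j,b})_{b\le B}$ on $\C^n$ with $\tr M_{j,b}\le2n/B$ and
\[
\sum_{j\in S}\sum_{b=1}^B|\tr(M_{j,b}X)|^2\ge\frac{c_1N}n\|X\|_2^2
\]
for every $S\subseteq\{1,\dots,N\}$ with $|S|\ge N/10$ and every complex $n\times n$ matrix $X$.
\end{lem}

\begin{proof}
Both sides add over the Hermitian and anti-Hermitian parts of $X$. We may therefore take $X$ Hermitian with $\|X\|_2=1$.

Put $r=n/B$ and $W=\sum_{a=1}^r\gamma_a\gamma_a^\dagger$, where the $\gamma_a$ are independent standard complex Gaussian vectors in $\C^n$. Draw independent copies $W_{j,b}$ of $W$ for $j\le N$ and $b\le B/2$. There are $NB/2=C_1n^2/2$ pairs $(j,b)$.

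Let $\Lambda=200(C_0+1)$. Call a pair $(j,b)$ \emph{kept} if
\[
\Bigl\|\sum_{b'\le B/2}W_{j,b'}\Bigr\|_\infty\le\Lambda n
\qquad\text{and}\qquad
\tr W_{j,b}\le\Lambda rn.
\]
By (F3), $\E\tr W=rn$ and Markov's inequality, each pair is kept with probability at least $199/200$. Hence, with probability at least $4/5$, at most a fraction $1/40$ of the pairs are not kept.

In an eigenbasis of $X$, the variable $\tr(WX)$ is a linear combination of independent exponential variables. It is thus log-concave, with variance $r\|X\|_2^2=r$. By (F1),
\[
\PP\bigl(|\tr(WX)|\le\sqrt r/160\bigr)\le1/80.
\]
These events are slabs in the $n^2$-dimensional space of Hermitian matrices. By (F2), if $C_1$ is large enough, then with probability at least $1/2$ all their empirical frequencies are at most $1/40$. Fix a realisation with both properties.

For $b\le B/2$, set $M_{j,b}=W_{j,b}/(\Lambda n)$ if $(j,b)$ is kept, and $M_{j,b}=0$ otherwise. For each $j$ these matrices sum to at most $I$, and each has trace at most $r$. Divide the remainder equally among the other $B/2$ outcomes. This gives measurements satisfying the trace bound.

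For any $X$, at most a fraction $1/20$ of the pairs are not kept or lie in the slab. At least a fraction $1/10$ have $j\in S$. So at least $NB/40$ pairs with $j\in S$ satisfy
\[
|\tr(M_{j,b}X)|^2\ge\frac r{(160\Lambda n)^2}=\frac1{(160\Lambda)^2nB}.
\]
The claim follows with $c_1=\min\{1/(40(160\Lambda)^2),1/C_1\}$.
\end{proof}

\subsection{Moments of the statistic}

View the messages as block-diagonal matrices on $\C^Q\otimes\C^B$. On two messages, let $\Gamma$ be $QB$ times the operator that swaps the two factors $\C^Q$ and projects onto equal classical labels. For a block-diagonal Hermitian $X$, one has $\tr_2[\Gamma(I\otimes X)]=QB\,X$. Put
\[
h_X=\Gamma-QB\,(X\otimes I+I\otimes X)+QB\,\|X\|_2^2\,I.
\]

\begin{lem}
\label{lem:moments}
Let $\tau,\omega$ be block-diagonal states with $\omega\preceq8I/(QB)$, and put $\delta^2=QB\|\tau-\omega\|_2^2$. Let $T$ be the average of $h_\omega$ over all unordered pairs among $\ell\ge2$ messages. In the state $\tau^{\otimes\ell}$, the observable $T$ has mean $\delta^2$, and
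\[
\Var T\le\frac{4(8+\bar K^{1/2}\delta)\delta^2}\ell+\frac{8\bar K(8+\delta^2)}{\ell^2}.
\]
\end{lem}

\begin{proof}
Let $Y=QB(\tau-\omega)$ and $\tilde Y=Y-\tr(\tau Y)I$. Direct expansion gives
\begin{equation}
\label{eq:hoeffding}
h_\omega=\delta^2I+\tilde Y\otimes I+I\otimes\tilde Y+h_\tau.
\end{equation}
The operator $\tilde Y$ has mean zero under $\tau$, and the partial expectation of $h_\tau$ over either factor vanishes. So $T$ has mean $\delta^2$.

Expand $(T-\delta^2I)^2$ using \eqref{eq:hoeffding}. In a product of two distinct terms, some message is acted on by only one of them. Taking the expectation over that message first shows that the product has mean zero. Therefore
\[
\Var T=\frac4\ell\tr(\tau\tilde Y^2)+\frac2{\ell(\ell-1)}\tr(\tau^{\otimes2}h_\tau^2).
\]
Since $\|\tau\|_\infty\le8/(QB)+\delta/\sqrt{QB}$ and $QB\le\bar K$,
\[
\tr(\tau\tilde Y^2)\le\|\tau\|_\infty\|Y\|_2^2\le(8+\bar K^{1/2}\delta)\delta^2.
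\]
The decomposition \eqref{eq:hoeffding} and its orthogonality also hold with $\omega$ replaced by $0$, where $h_0=\Gamma$. Writing $\tau_b$ for the blocks of $\tau$, it follows that
\[
\tr(\tau^{\otimes2}h_\tau^2)\le\tr(\tau^{\otimes2}\Gamma^2)=(QB)^2\sum_b(\tr\tau_b)^2\le\bar K\,QB\|\tau\|_2^2\le\bar K(16+2\delta^2).
\]
We conclude using $\ell(\ell-1)\ge\ell^2/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

By \eqref{eq:flat} and the trace bound in Lemma~\ref{lem:frame},
\[
\Phi_j(\sigma)\preceq\frac4{\bar d}\cdot\frac{2n}BI=\frac8{QB}I.
\]
Let $T_j$ be the observable of Lemma~\ref{lem:moments} for group $j$, with $\omega=\Phi_j(\sigma)$. Put
\[
\theta=\frac{c_1\bar K\eps^2}{2\bar d^{\,2}},\qquad \eta=g\theta,\qquad \ell=\Bigl\lceil\frac{5000\sqrt{\bar Kg}}\eta\Bigr\rceil.
\]
Since $N=C_1\bar d^{\,2}/\bar K$, we have $\eta\le N\theta\le1$. The centre measures $T=\sum_{j\in J}T_j$ and rejects if the outcome exceeds $\eta/2$. The mean of $T$ is $\delta^2=\sum_{j\in J}\delta_j^2$.

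We first bound this mean when $\|\rho-\sigma\|_1\ge\eps$. Write $\cF(\rho-\sigma)=\sum_{x,y\le Q}|x\rangle\langle y|\otimes X_{xy}$, so that
\[
\delta_j^2=QB\sum_{x,y}\sum_b|\tr(M_{j,b}X_{xy})|^2.
\]
Apply Lemma~\ref{lem:frame} to each $X_{xy}$, and then \eqref{eq:flat}. For $|S|\ge N/10$, this gives
\[
\sum_{j\in S}\delta_j^2\ge\frac{c_1NQB}n\|\cF(\rho-\sigma)\|_2^2\ge N\theta.
\]
Now let $S$ be the union of the sets $J$ of the partition for which $\sum_{j\in J}\delta_j^2<g\theta$. Its total is less than $N\theta$, so $|S|<N/10$. Thus $\delta^2\ge\eta$ with probability at least $9/10$ over the seed.

Next fix the seed, and put $x=\sqrt{\bar Kg}/\ell\le\eta/5000$. The groups are independent, so Lemma~\ref{lem:moments} gives
\[
\Var T\le32x\delta^2+4x\delta^3+64x^2+8x^2\delta^2.
\]
If $\rho=\sigma$, then $\delta=0$, and Chebyshev's inequality bounds the probability of rejection by $256x^2/\eta^2<1/10$. If $\delta^2\ge\eta$, then $\eta\le1$ implies $x\le\min\{\delta,\delta^2\}/5000$. Hence $\Var T\le108\delta^4/5000$, and the probability of acceptance is at most $432/5000<1/10$. Including the choice of the seed, both errors are at most $1/5$.

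Finally, $g\ell\lesssim\sqrt{\bar Kg}/\theta\lesssim d^2\sqrt g/(\eps^2\sqrt{\bar K})$, where $g=\max\{1,C_1\bar d^{\,2}/(\bar K2^s)\}$. Since $\bar K\ge K$, this is the stated bound. \qed

\section{Lower bound under feedback}
\label{app:feedback}

This appendix proves Proposition~\ref{prop:feedback}. We return to $\sigma=I/d$ and to the prior $\pi$ of Lemma~\ref{lem:prior}. We now take $V_1,\dots,V_k$ to be an orthonormal basis of all traceless Hermitian matrices, so $k=d^2-1$.

\subsection{Relative entropy and the Bogoliubov--Kubo--Mori norm}

The logarithmic mean $L(x,y)=\int_0^1x^ty^{1-t}\,dt$ is homogeneous of degree one and increasing in each argument. Let $\xi\succeq0$ have positive eigenvalues $x_a$. For $X$ supported on the support of $\xi$ and written in an eigenbasis, put
\[
\|X\|_\xi^2=\sum_{a,a'}\frac{|X_{aa'}|^2}{L(x_a,x_{a'})}.
\]
As $L$ dominates the harmonic mean, $\|X\|_\xi^2\le\tr(X\xi^{-1}X)$ for Hermitian $X$. By \citet[Lemma~2.2]{GR22}, two states with $\omega\preceq\kappa\xi$ for some $\kappa>1$ satisfy
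\begin{equation}
\label{eq:GR}
\frac{\kappa\log\kappa-\kappa+1}{(\kappa-1)^2}\,\|\omega-\xi\|_\xi^2\le D(\omega\|\xi)\le\|\omega-\xi\|_\xi^2.
\end{equation}
For $\kappa=2$, the constant on the left exceeds $1/4$.

\begin{lem}
\label{lem:tensor}
Let $\xi\succeq0$, let $\mu_1,\dots,\mu_k$ be supported on its support, and let $\Phi$ be a $(q,c)$-channel with $\tau=\Phi(\sigma)$. Then
\[
\Bigl\|\sum_j\mu_j\otimes\Phi(V_j)\Bigr\|_{\xi\otimes\tau}^2\le2d\sum_j\|\mu_j\|_\xi^2.
\]
\end{lem}

\begin{proof}
Let $x_a$ and $y_b$ be the positive eigenvalues of $\xi$ and $\tau$. Monotonicity and homogeneity give $L(x_ay_b,x_{a'}y_{b'})\ge L(x_a,x_{a'})\min(y_b,y_{b'})$, and so
\[
\frac1{L(x_ay_b,x_{a'}y_{b'})}\le\frac1{L(x_a,x_{a'})}\Bigl(\frac1{y_b}+\frac1{y_{b'}}\Bigr).
\]
The $(a,a')$ block of $\sum_j\mu_j\otimes\Phi(V_j)$ is $\Phi(X^{aa'})$, where $X^{aa'}=\sum_j(\mu_j)_{aa'}V_j$. The squared norm is therefore at most
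\[
d\sum_{a,a'}\frac{R_\Phi(X^{aa'})+R_\Phi\bigl((X^{aa'})^\dagger\bigr)}{L(x_a,x_{a'})}.
\]
By Lemma~\ref{lem:info}, each term in the numerator is at most $\|X^{aa'}\|_2^2=\sum_j|(\mu_j)_{aa'}|^2$.
\end{proof}

We also need a chain rule. Let $\Omega=\bigoplus_f\Omega_f$ be a state of the memory and a message, whose marginal on the memory is $\xi=\bigoplus_f\xi_f$. For a state $\xi'=\bigoplus_f\xi'_f$ and message states $\tau_f$,
\begin{equation}
\label{eq:chain}
D\Bigl(\Omega\,\Big\|\bigoplus_f\xi'_f\otimes\tau_f\Bigr)
=D(\xi\|\xi')+D\Bigl(\Omega\,\Big\|\bigoplus_f\xi_f\otimes\tau_f\Bigr)
\end{equation}
whenever the terms are finite. This follows by splitting the logarithm of each tensor product.

\subsection{What the centre learns about the signs}

Fix a feedback protocol. We may assume that the centre keeps a copy of its feedback. When $\rho=\rho_z$, let $\omega_t^z$ be the state of the memory after $t$ messages. Let $\xi_t^z=\bigoplus_f\xi_{t,f}^z$ be its state after the next instrument, whose outcome is $f$. Then $\xi_t^z$ is the image of $\omega_t^z$ under a fixed channel, and
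\begin{equation}
\label{eq:step}
\omega_{t+1}^z=\bigoplus_f\xi_{t,f}^z\otimes\Phi_{t+1,f}(\rho_z).
\end{equation}
A superscript $0$ refers to $\rho=\sigma$, and a bar denotes the average over $\pi$. For $z\in\cG$, Lemma~\ref{lem:prior} gives $2^{-t}\omega_t^0\preceq\omega_t^z\preceq(3/2)^t\omega_t^0$, so all relative entropies below are finite. Put
\[
\mu_{t,j}=\E_\pi[z_j\xi_t^z]=\bigoplus_f\mu_{t,j,f}.
\]

\begin{lem}
\label{lem:learn}
For $0\le t<m$, one has $\sum_j\|\mu_{t,j}\|_{\bar\xi_t}^2\le4+16\alpha^2Kt$.
\end{lem}

\begin{proof}
Let $z^{(j)}$ be $z$ with its $j$th sign reversed, and suppose that both lie in $\cG$. For any $(q,c)$-channel, $\Phi(\rho_{z^{(j)}})\succeq\Phi(\sigma)/2$, and these two states have the same support. By \eqref{eq:GR},
\[
D\bigl(\Phi(\rho_z)\|\Phi(\rho_{z^{(j)}})\bigr)
\le\frac{4\alpha^2}d\tr\bigl[\Phi(V_j)\Phi(\rho_{z^{(j)}})^{-1}\Phi(V_j)\bigr]
\le8\alpha^2R_\Phi(V_j).
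\]
Together with \eqref{eq:chain}, \eqref{eq:step} and data processing, this gives
\[
D\bigl(\omega_{t+1}^z\|\omega_{t+1}^{z^{(j)}}\bigr)
\le D\bigl(\omega_t^z\|\omega_t^{z^{(j)}}\bigr)+8\alpha^2\sum_f\tr(\xi_{t,f}^z)R_{\Phi_{t+1,f}}(V_j).
\]
The weights $\tr\xi_{t,f}^z$ sum to one and do not depend on $j$. Summing over $j$ and over rounds, Lemma~\ref{lem:info} and data processing yield
\begin{equation}
\label{eq:neighbours}
\sum_{j:\,z^{(j)}\in\cG}D\bigl(\xi_t^z\|\xi_t^{z^{(j)}}\bigr)\le8\alpha^2Kt
\qquad\text{for every }z\in\cG.
\end{equation}

Now draw $z$ from $\pi$, and let $\mathsf M$ be the memory in the state $\xi_t^z$. Writing $z_{-j}$ for the other signs, the mutual information satisfies
\[
I(z_j;\mathsf M)\le I(z_j;z_{-j})+I(z_j;\mathsf M\mid z_{-j}).
\]
Since $\cG=-\cG$, the sign $z_j$ is uniform. Given $z_{-j}$, it is uniform if $z^{(j)}\in\cG$ and determined otherwise. Hence
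\[
I(z_j;z_{-j})=\pi(z^{(j)}\notin\cG)\log2\le\frac{e^{-3d}\log2}{1-e^{-3d}}\le e^{-3d}.
\]
The Holevo information of two equally likely states is at most half their relative entropy, taken in either order. So $I(z_j;\mathsf M\mid z_{-j})$ is at most half the $\pi$-average of the $j$th term of \eqref{eq:neighbours}, read as zero when $z^{(j)}\notin\cG$. As $d^2e^{-3d}\le1$, we obtain
\[
\sum_jI(z_j;\mathsf M)\le1+4\alpha^2Kt.
\]

Finally, given $z_j=\pm1$, the memory is in the state $\bar\xi_t\pm\mu_{t,j}\preceq2\bar\xi_t$. The quantity $I(z_j;\mathsf M)$ is the average of the relative entropies of these two states with respect to $\bar\xi_t$. By \eqref{eq:GR}, it is at least $\|\mu_{t,j}\|_{\bar\xi_t}^2/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:feedback}}

Put $\zeta_t=\bigoplus_f\bar\xi_{t,f}\otimes\Phi_{t+1,f}(\sigma)$. Averaging \eqref{eq:step} over $\pi$ gives $\bar\omega_{t+1}\preceq\frac32\zeta_t$ and
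\[
\bar\omega_{t+1}-\zeta_t=\frac\alpha{\sqrt d}\bigoplus_f\sum_j\mu_{t,j,f}\otimes\Phi_{t+1,f}(V_j).
\]
Apply \eqref{eq:GR}, then Lemma~\ref{lem:tensor} to each block $f$, and then Lemma~\ref{lem:learn}. This yields
\[
D(\bar\omega_{t+1}\|\zeta_t)\le2\alpha^2\sum_j\|\mu_{t,j}\|_{\bar\xi_t}^2\le8\alpha^2+32\alpha^4Kt.
\]
The marginal of $\bar\omega_{t+1}$ on the old memory is $\bar\xi_t$. By \eqref{eq:chain} and data processing,
\[
D(\bar\omega_{t+1}\|\omega_{t+1}^0)=D(\bar\xi_t\|\xi_t^0)+D(\bar\omega_{t+1}\|\zeta_t)
\le D(\bar\omega_t\|\omega_t^0)+8\alpha^2+32\alpha^4Kt.
\]
The initial memory does not depend on $\rho$. Summing over $t<m$ and putting $y=m\alpha^2\sqrt K$, we find
\[
D(\bar\omega_m\|\omega_m^0)\le8y+16y^2.
\]
If the protocol certifies $\sigma$, then $\|\bar\omega_m-\omega_m^0\|_1\ge2/3$. Pinsker's inequality gives $D(\bar\omega_m\|\omega_m^0)\ge2/9$, which forces $y\ge1/40$. Since $\alpha=32\eps/d$,
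\[
m\ge\frac{d^2}{40960\,\eps^2\sqrt K}.
\]
This proves Proposition~\ref{prop:feedback} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
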